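\documentclass[12pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2cm, includefoot]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hM}{\hat{M}}
\newcommand{\x}{\hat{x}}
\newcommand{\z}{\hat{z}}
\newcommand{\p}{\hat{p}}
\newcommand{\q}{\hat{q}}

\newtheorem{thm}{Theorem}
\numberwithin{equation}{section}
\numberwithin{thm}{section}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{Dihedral multi-reference alignment: when two moments suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In dihedral multi-reference alignment, a signal of length $L$ is observed in noise after a random shift and reflection whose distribution is unknown. Two moments are known to determine its orbit when both the distribution and the signal are generic. We replace each of these assumptions, in turn, by an exact condition. For $L\geq 11$, we find all distributions under which two moments determine a generic orbit: there are exactly four exceptional families. This separates sample complexity $\sigma^4$ from sample complexity $\sigma^6$, a problem left open by Edidin and Katz. For every $L\geq3$ and an explicit generic class of distributions, we find all signals with non-vanishing Fourier transform that two moments fail to determine. There are none precisely when $L$ is a power of two. We also recover the orbit in closed form from $\lceil L/2\rceil+3$ entries of the second moment, which is optimal up to an additive constant.
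\end{abstract}

\section{Introduction}
The dihedral multi-reference alignment (MRA) model consists of $n$ independent copies of
\begin{equation}\label{eq:mra}
y=g\cdot x+\varepsilon,\qquad g\sim\rho,\qquad \varepsilon\sim\mathcal N(0,\sigma^2I).
\end{equation}
Here
\begin{itemize}
\item $x\in\R^L$ is the unknown signal;
\item $g$ belongs to the dihedral group $D_{2L}$ of circular shifts and reflections, and its distribution $\rho$ is also unknown;
\item the noise $\varepsilon$ is independent of $g$, and $\sigma$ is known.
\end{itemize}
The task is to estimate the orbit $D_{2L}x$. The model shares two features with cryo-electron microscopy: the group is not abelian, and its elements need not be uniformly distributed. As $\sigma\to\infty$, the required number of observations grows like $\sigma^{2m}$, where $m$ is the number of moments needed to determine the orbit~\cite{APS,BBKNPW}.

For the cyclic group, the effect of $\rho$ on $m$ is understood. Abbe et al.~\cite{ABLPSS} showed that two moments determine a signal with non-vanishing Fourier transform exactly when $\rho$ has no period smaller than $L/2$. For the dihedral group, Bendory, Edidin, Leeb and Sharon~\cite{BELS} showed that the mean of the signal and about $2.5L$ entries of the second moment determine the orbit, provided that $x$ and $\rho$ are both generic. Their genericity conditions are not explicit, and they give no provable recovery algorithm.

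Later work on the dihedral model has mostly concerned the third moment. Edidin and Katz~\cite{EK} proved that three moments determine a generic orbit under the uniform distribution. Third-moment algorithms for this model and for a projected variant appear in~\cite{WW,BKBE}. Recovery from the second moment has been proved over $SO(3)$, again for generic distributions~\cite{BEKKS}. Edidin and Katz point out that no explicit condition on a dihedral distribution is known to separate the rate $\sigma^4$ from the rate $\sigma^6$~\cite[Remark~1.3]{EK}. Our main result is such a condition.

\begin{thm}[informal statement of the results]\label{thm:informal}
The following hold in the model~\eqref{eq:mra}.
\begin{enumerate}
\item Let $L\geq11$ and let $\rho$ be arbitrary. Two moments determine the orbit of a generic signal if and only if $\rho$ lies outside four explicit families.
\item Let $L\geq3$ and let $\rho$ satisfy explicit generic conditions. Two moments determine the orbit of a signal with non-vanishing Fourier transform if and only if it is not a symmetric signal with a sawtooth function added to its Fourier phases.
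\item Let $L\geq 5$. Under explicit generic conditions, the orbit is given in closed form by the mean of the signal and $\lceil L/2\rceil+3$ entries of the second moment. At least $(L-1)/2$ entries are necessary.
\end{enumerate}
\end{thm}

\begin{cor}[sample complexity]\label{cor:sample}
Let $L\geq 11$ and $\sigma\to\infty$. If $\rho$ lies outside the four families, then $n/\sigma^4\to\infty$ is necessary and sufficient for estimating a generic orbit. If $\rho$ lies in one of them, then $n/\sigma^6\to\infty$ is sufficient for generic signals, and necessary on a non-empty open set of signals.
\end{cor}

The three parts of Theorem~\ref{thm:informal} are stated precisely in Theorems~\ref{thm:main}, \ref{thm:signals} and~\ref{thm:alg}. The corollary is explained and proved in Section~\ref{sec:sample}. One of the four families consists of the periodic distributions familiar from the cyclic case. The other three have no cyclic analogue, and two of them contain aperiodic distributions.

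As in~\cite{BELS}, we divide the second moment by the Fourier magnitudes and study one diagonal at a time. The entries of a diagonal then lie on a centered ellipse, which three of them determine. The difficult case is when all the ellipses collapse to segments. Then we see only cosines of phase differences, with unknown scales and offsets. We first show that the scales are determined. We then fix the signs of the angles through linear relations among them, an idea used for the third moment in~\cite{EK}.

\section{Theory}

\subsection{The dihedral group and the moments}
Throughout, $L\geq3$ and indices lie in $\Z_L$. For even $L$ we put $h=L/2$; for odd $L$, references to $h$ should be ignored. An index $k$ is \emph{proper} if $2k\neq0$.

The group is generated by $(rx)[j]=x[j-1]$ and $(sx)[j]=x[-j]$. Following~\cite{BELS}, we write $p[j]=\rho(r^j)$ and $q[j]=\rho(r^js)$. Let $\omega=e^{2\pi\iota/L}$ and $\x[k]=\sum_jx[j]\omega^{jk}$, so that $r$ multiplies $\x[k]$ by $\omega^k$ and $s$ conjugates it. We regard $\C$ as the Euclidean plane, and ``line'' always means a line through the origin. The distribution is encoded by the real-linear maps
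\[
A_k(u)=\p[k]u+\q[k]\bar u,\qquad \det A_k=|\p[k]|^2-|\q[k]|^2 .
\]

Since $\sigma$ is known, the first $m$ moments of $y$ are equivalent to the tensors $M^j=\sum_g\rho(g)(gx)^{\otimes j}$, $j\leq m$. In the Fourier domain, put $\hM^1=\mathbb E\,\widehat{gx}$ and $\hM^2=\mathbb E\,\widehat{gx}(\widehat{gx})^*$. Summing over the group gives
\begin{equation}\label{eq:moments}
\hM^1[k]=A_k(\x[k]),\qquad \hM^2[i,i-k]=A_k\big(\x[i]\,\overline{\x[i-k]}\big).
\end{equation}
In particular, $\hM^1[0]=\x[0]$, $\hM^2[i,i]=|\x[i]|^2$ and $\hM^2[k,0]=\x[0]\hM^1[k]$.

A signal $z$ and a probability distribution $\rho'$ form a \emph{match} for $(x,\rho)$ if they have the same $M^1$ and $M^2$. We call $x$ \emph{identifiable} under $\rho$ if every match has $z\in D_{2L}x$. No genericity is ever assumed of the match.

Call $x$ \emph{non-vanishing} if $\x$ has no zero entry. In that case we write
\[
\x[j]=|\x[j]|e^{\iota\theta_j},\qquad u_{k,i}=e^{\iota(\theta_i-\theta_{i-k})} .
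\]
Since $x$ is real, $u_{k,k-i}=u_{k,i}$ and $u_{-k,-i}=\overline{u_{k,i}}$. The corresponding objects for $(z,\rho')$ are denoted by $\theta'_j$, $v_{k,i}$ and $A'_k$. Call $z$ \emph{admissible} if $\z[0]=\x[0]$ and $|\z[j]|=|\x[j]|$ for all $j$. By~\eqref{eq:moments}, $(z,\rho')$ is a match if and only if $z$ is admissible and
\begin{equation}\label{eq:match}
A'_k(v_{k,i})=A_k(u_{k,i})\qquad\text{for all $k\neq0$ and all $i$.}
\end{equation}
The equations for $k$ and $-k$ are conjugate. We may always replace $z$ by another point of its orbit, translating $\rho'$ accordingly.

\begin{lemma}\label{lem:basic}
Let $x$ be non-vanishing.
\begin{enumerate}
\item[(a)] A real-linear map of $\C$ that sends unit vectors on three distinct lines to unit vectors is orthogonal.
\item[(b)] If $z\in D_{2L}x$, then for each $k$ there is an orthogonal map $O$ with $v_{k,i}=Ou_{k,i}$ for all $i$. Conversely, an admissible $z$ with this property for $k=1$, or for $k=2$, lies in $D_{2L}x$.
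\item[(c)] Let $\gcd(k,L)\leq2$. Let $v_i=v_{k-i}$ be unit complex numbers whose product over each coset of $k\Z_L$ is $1$. Then some admissible $z$ has $v_{k,i}=v_i$ for all $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For such a map $B$, the quadratic form $|Bu|^2-|u|^2$ vanishes on three lines, and hence identically.

(b) The first assertion is clear for the generators. For the converse, reflect $z$ if necessary so that $O$ is multiplication by some $\lambda$. The numbers $w_i=\z[i]/\x[i]$ satisfy $w_0=1$, $w_{-i}=w_i^{-1}$ and $w_i=\lambda w_{i-k}$. Taking $i=1$ gives $\lambda=w_1^k$. Hence $w_i=w_1^i$ for all integers $i$, and $w_1^L=1$. Thus $z$ is a shift of $x$.

(c) Solve $w_i=v_iw_{i-k}$ in unit numbers on each coset, with $w_0=1$. Since $v_i=v_{k-i}$, the product $w_iw_{-i}$ is constant on each coset. If there is a second coset, it is closed under negation, and we multiply $w$ there by a constant to make this product $1$. Now give $z$ the phases $e^{\iota\theta_0}w_i$.
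\end{proof}

\subsection{Unique orbit recovery under an arbitrary distribution}
Let
\[
S=\{k\neq0: A_k\neq0\},\qquad d=\gcd(S\cup\{L\}).
\]
Then $S=-S$ generates $d\Z_L$, and $L/d$ is the least common period of $p$ and $q$. We call $\rho$ \emph{exceptional} if one of the following holds.
\begin{enumerate}
\item[(E1)] $d\geq3$.
\item[(E2)] $d=2$, and there is an integer $m$ with $\q[k]=\omega^{mk}\p[k]$ for all $k\neq0$.
\item[(E3)] $S=\{\pm k\}$ and $|\p[k]|=|\q[k]|$.
\item[(E4)] $L\equiv2\pmod 4$, $S=\{\pm k,h\}$ with $\gcd(k,L)=1$ and $|\p[k]|=|\q[k]|$, and the set $\Lambda$ below is infinite.
\end{enumerate}
Here $\Lambda$ is the set of $\delta\in\R/2\pi\Z$ for which some probability distribution has $A'_k(u)=A_k(e^{\iota\delta}u)$ and $A'_l=A_l$ for $l\neq0,\pm k$. By Fourier inversion, $\delta\in\Lambda$ if and only if
\[
\min_j\big\{(-1)^j\p[h]+2\Re(e^{\iota\delta}\omega^{-jk}\p[k])\big\}+\min_j\big\{(-1)^j\q[h]+2\Re(e^{-\iota\delta}\omega^{-jk}\q[k])\big\}\geq-1 .
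\]
Thus $\Lambda$ is finite or contains an interval. If $\rho$ has full support, then $\Lambda$ contains a neighborhood of $0$, so the last condition in (E4) is automatic.

A property holds for \emph{generic} $x$ if it holds off the zero set of a non-zero polynomial, which may depend on $\rho$.

\begin{thm}[Orbit recovery]\label{thm:main}
Let $L\geq11$ and let $\rho$ be any probability distribution on $D_{2L}$. If $\rho$ is not exceptional, then a generic signal is identifiable. If $\rho$ is exceptional, then the non-identifiable signals contain a non-empty open set. In cases (E1) and (E2), a generic signal is not identifiable.
\end{thm}

\begin{remark}
For $5\leq L\leq10$, Proposition~\ref{prop:invertible} and the argument for (E1) settle every $\rho$ that has $|\p[k]|\neq|\q[k]|$ at some proper $k$. We do not give a complete classification for $L\leq 10$, and we do not claim that $11$ is the best threshold. Remark~\ref{rem:three} shows that some lower bound on $L$ is needed.
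\end{remark}

The proof occupies the rest of this subsection. The identifiable signals form a semialgebraic set, and a semialgebraic null set lies in the zero set of a non-zero polynomial. It is therefore enough to argue for almost every (a.e.) $x$.

\subsubsection{Generic phases}
Fix $\theta_0,\theta_h\in\{0,\pi\}$. The phases $\theta_j$ with $0<j<L/2$ are free variables, and $\theta_{-j}=-\theta_j$ for these $j$. Let $e_j$ be the linear part of $\theta_j$ as a function of the free variables. Thus $e_0=e_h=0$, $e_{-j}=-e_j$, and
\begin{equation}\label{eq:chord}
e_i=e_j\ \text{ with }i\neq j\quad\text{only if}\quad\{i,j\}=\{0,h\}.
\end{equation}
After discarding countably many null sets, we may use the following principle.
\begin{enumerate}
\item[(G)] An integer combination of the $\theta_j$ and of finitely many fixed constants lies in $\pi\Z$ only if its linear part is zero.
\end{enumerate}
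For $k,l\neq0$, put $\gamma_i=e_i-e_{i-k}-e_{i-l}+e_{i-k-l}$. At the point $e_j=\sin(2\pi j/L)$, this form has the value
\begin{equation}\label{eq:sine}
-4\sin\frac{\pi k}{L}\,\sin\frac{\pi l}{L}\,\sin\frac{\pi(2i-k-l)}{L}.
\end{equation}
So $\gamma_i\neq0$ unless $2i=k+l$, and (G) gives
\begin{equation}\label{eq:span}
u_{k,i}/u_{k,i-l}=u_{l,i}/u_{l,i-k}\neq\pm1\qquad\text{if }2i\neq k+l.
\end{equation}
In particular, $u_{k,i}$ and $u_{k,j}$ lie on the same line only if $j\in\{i,k-i\}$.

The next lemma spreads information from one frequency to all of $S$.

\begin{lemma}\label{lem:spread}
Let $d\leq2$ and let $k\in S$ be proper. For a.e.\ $x$, the following holds. Suppose that $(z,\rho')$ is a match, and that there are signs $\epsilon_i=\pm1$ such that $\epsilon_i$ and $v_{k,i}u_{k,i}^{-\epsilon_i}$ depend only on $i\bmod d$. If $\epsilon$ is constant, then $z\in D_{2L}x$. Otherwise $\rho$ satisfies (E2).
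\end{lemma}
\begin{proof}
Reflect $z$ if necessary so that $\epsilon_0=1$. Put $w_i=e^{\iota(\theta'_i-\epsilon_i\theta_i)}$. For $l\in d\Z_L$, put $\mu_{l,i}=w_i/w_{i-l}=v_{l,i}u_{l,i}^{-\epsilon_i}$. Then $\mu_{l,i}/\mu_{l,i-k}=\mu_{k,i}/\mu_{k,i-l}=1$, so $\mu_{l,i}$ is constant on each coset of $k\Z_L$.

Let $l\in S$. A coset has at least three elements, and $2i=k+l$ has at most two solutions. By~\eqref{eq:span}, the $u_{l,i}$ span $\C$ over $\R$ as $i$ runs over any one coset. We may therefore compare the coefficients of $u$ and $\bar u$ in~\eqref{eq:match}:
\begin{equation}\label{eq:coeff}
\big(\p'[l]\mu_{l,i},\ \q'[l]\overline{\mu_{l,i}}\big)=
\begin{cases}(\p[l],\q[l])&\text{if }\epsilon_i=1,\\ (\q[l],\p[l])&\text{if }\epsilon_i=-1.\end{cases}
\end{equation}
As $A_l\neq0$, this shows that $\mu_{l,i}$ depends on $i$ only through $\epsilon_i$. The identity $\mu_{l+l',i}=\mu_{l,i}\mu_{l',i-l}$ extends this conclusion to all $l\in d\Z_L$, and in particular to $l=2$.

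If $\epsilon$ is constant, Lemma~\ref{lem:basic}(b) applies. Otherwise $d=2$, $\epsilon_i=(-1)^i$, and $\mu_{l,i}=\mu_{2,i}^{l/2}$ for even $l$. Hence $\mu_{2,1}/\mu_{2,0}$ is an $h$-th root of unity, say $\omega^{2m}$. Now~\eqref{eq:coeff} gives $\q[l]=\omega^{ml}\p[l]$ for all $l\in S$, which is (E2).
\end{proof}

\begin{prop}\label{prop:invertible}
Let $L\geq5$ and $d\leq2$. If $A_k$ is invertible for some proper $k$, then a generic signal is identifiable.
\end{prop}
\begin{proof}
For a match, $u_{k,i}=Bv_{k,i}$ with $B=A_k^{-1}A'_k$. By~\eqref{eq:span}, the $u_{k,i}$ occupy at least $\lceil L/2\rceil\geq3$ lines, and hence so do the $v_{k,i}$. By Lemma~\ref{lem:basic}(a), $B$ is orthogonal. Thus Lemma~\ref{lem:spread} applies with constant $\epsilon$.
\end{proof}

\subsubsection{Recovery from cosines}
We now develop the tools needed when $A_k$ is singular. In this part,
\[
L\geq11,\qquad 4k\neq0,\qquad l\notin\{0,\pm k\}.
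\]
The \emph{square} $Q_i$ has the four distinct vertices $i,\ i-k,\ i-k-l,\ i-l$, in cyclic order. Its \emph{diagonal forms} are $e_i-e_{i-k-l}$ and $e_{i-l}-e_{i-k}$, and we write $\gamma(Q_i)=\gamma_i$. We call $Q_i$ \emph{degenerate} if $2i=k+l$, that is, if its opposite vertices sum to zero.

\begin{lemma}\label{lem:squares}
There are non-degenerate squares $P_1,P_2,P_3$ and a proper index $j$ such that:
\begin{enumerate}
\item[(i)] $P_1$ and $P_2$ avoid $\pm j$, their diagonal forms are non-zero, and $\gamma(P_1)\neq\pm\gamma(P_2)$;
\item[(ii)] $j$ is a vertex of $P_3$, and the diagonal forms of $P_3$ are linearly independent.
\end{enumerate}
\end{lemma}
\begin{proof}
We first show that if the diagonal forms of $Q_i$ are non-zero and proportional, then
\begin{equation}\label{eq:parallel}
l=h\quad\text{and}\quad 2i\equiv k\pmod h .
\end{equation}
The two forms involve the same variables. If there is only one, say $\theta_t$, then the vertices are $0,h,\pm t$, with opposite sides $\{0,h\}$ and $\{\pm t\}$. Then $2t=h$, and so $4k=0$, which is excluded. If there are two variables, then one diagonal is the negative of the other, as a pair of vertices. Comparing differences gives $k+l=\pm(k-l)$, so $l=h$. Comparing sums gives $2(2i-k-l)=0$. This proves~\eqref{eq:parallel}.

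\emph{Case 1: $l$ is proper.} Replacing $l$ by $-l$ does not change the collection of squares, so we may assume $k-l\neq h$. Take $P_1=\{0,k,k-l,-l\}$, for which $\gamma=\pm(e_{k-l}-e_k+e_l)$.

If $k+l\neq h$, take $P_2=\{0,k,k+l,l\}$. Up to sign, the forms $\gamma(P_1)\pm\gamma(P_2)$ are
\[
e_{k+l}+e_{k-l}-2e_k\qquad\text{and}\qquad e_{l+k}+e_{l-k}-2e_l .
\]
If $k+l=h$, take $P_2=P_1+h=\{h,-l,2k,k\}$. The two forms are then
\[
e_{k-l}-e_{2k}\qquad\text{and}\qquad e_{k-l}+e_{2k}-2e_k+2e_l .
\]
Each $e_t$ is zero or a signed basis vector, and $e_k,e_l$ are independent. Together with~\eqref{eq:chord}, this shows that all four forms are non-zero. Both squares are non-degenerate, and neither has $\{0,h\}$ as a diagonal.

The two squares involve at most four of the $\lfloor(L-1)/2\rfloor\geq5$ free variables, so they avoid $\pm j$ for some proper $j$. Four squares have $j$ as a vertex. At most two of them are degenerate. At most one has the diagonal $\{0,h\}$, because the neighbors $j\pm k$, $j\pm l$ are distinct. Take a remaining square as $P_3$. By~\eqref{eq:parallel}, it satisfies (ii).

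\emph{Case 2: $l=h$.} No diagonal is $\{0,h\}$, since $k\neq0$. Call $|\sin(\pi(2i-k-h)/L)|$ the \emph{height} of $Q_i$. By~\eqref{eq:sine}, squares of distinct non-zero heights are non-degenerate, and their forms $\gamma$ differ even up to sign. Since $2i-k-h$ runs over a parity class, there are at least $\lfloor h/2\rfloor$ non-zero heights. The squares that contain $j$ or $-j$ have the heights $|\cos(\pi(2j\pm k)/L)|$.

If $L\geq16$, take $j=k$; at least two of the four or more non-zero heights remain for $P_1,P_2$. If $L=12$, take $j=3$; the two excluded heights coincide, so again two remain. If $L=14$, take $j=3k$, $P_1=Q_k$ and $P_2=Q_{2k}$. Their heights $|\cos(\pi k/14)|$ and $|\cos(3\pi k/14)|$ are distinct and non-zero. Their vertices are congruent to $0$, $k$ or $2k$ modulo $7$, so they avoid $\pm j$. In all three cases $j$ is proper and $2j\not\equiv k\pmod h$. Hence $P_3=Q_j$ is non-degenerate and satisfies (ii).
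\end{proof}

Fix $\phi,\psi\in\R$ and put
\begin{equation}\label{eq:angles}
\alpha_i=\theta_i-\theta_{i-k}+\phi,\qquad \beta_i=\theta_i-\theta_{i-l}+\psi .
\end{equation}
Given a non-vanishing $z$ and $\phi',\psi'\in\R$, define $\alpha'_i$ and $\beta'_i$ in the same way.

\begin{lemma}[scales]\label{lem:scales}
For a.e.\ $x$, the following holds. If $z,\phi',\psi'$ and $a,b\geq0$ satisfy
\[
\cos\alpha_i=a\cos\alpha'_i,\qquad\cos\beta_i=b\cos\beta'_i\qquad\text{for all }i,
\]
then $a=b=1$.
\end{lemma}
\begin{proof}
To the square $Q_i$ attach the numbers
\begin{align*}
X&=\cos(\alpha_i+\alpha_{i-l}),& Z&=\cos(\alpha_i-\alpha_{i-l})=\cos(\beta_i-\beta_{i-k}),\\
Y&=\cos(\beta_i+\beta_{i-k}),& W&=\cos(\alpha'_i-\alpha'_{i-l})=\cos(\beta'_i-\beta'_{i-k}),
\end{align*}
and $R=X-Y$. With $\xi=\theta_i-\theta_{i-k-l}+\phi+\psi$ and $\eta=\theta_{i-l}-\theta_{i-k}+\phi-\psi$, we have
\begin{equation}\label{eq:R}
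X=\cos(\xi+\eta),\qquad R=-2\sin\xi\sin\eta .
\end{equation}
The linear parts of $\xi$ and $\eta$ are the diagonal forms. Take $P_1,P_2,P_3,j$ from Lemma~\ref{lem:squares}. By (G), we may assume that $Z^2\neq1$ on all three squares, that $R\neq0$ on $P_1$ and $P_2$, and that $Z^2$ takes different values on $P_1$ and $P_2$.

Apply the identity $\cos^2A+\cos^2B-2\cos A\cos B\cos(A-B)=\sin^2(A-B)$ to $\alpha'_i$ and $\alpha'_{i-l}$, and multiply by $a^2$. The result is $1+XZ-(X+Z)W=a^2(1-W^2)$. Rearranging, and treating $\beta$ in the same way, we get
\begin{equation}\label{eq:two}
(a^2-1)(1-W^2)=(W-X)(W-Z),\qquad (b^2-1)(1-W^2)=(W-Y)(W-Z).
\end{equation}

Suppose $(a,b)\neq(1,1)$. On each of the three squares, $Z^2\neq1$ forces $W\neq Z$, and therefore $(b^2-1)(W-X)=(a^2-1)(W-Y)$. Since $R\neq0$ on $P_1$, the number $\kappa=b^2-a^2$ is non-zero. Put $\lambda=(a^2-1)/\kappa$ and $\mu=\lambda+1/\kappa$. Then $W=X+\lambda R$, and subtracting the equations~\eqref{eq:two} gives $1-W^2=R(W-Z)/\kappa$. Adding $W^2-Z^2$ to both sides, we find that the same pair $(\lambda,\mu)$ satisfies
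\begin{equation}\label{eq:hyperbola}
(X+\lambda R-Z)(X+\mu R+Z)=1-Z^2
\end{equation}
on all three squares. It remains to show that these three equations have a common solution only on a null set of phases.

Fix all free variables except $\theta_{\pm j}$, outside a null set. On $P_1$ and $P_2$, equation~\eqref{eq:hyperbola} does not involve $\theta_j$. It defines a hyperbola $(\lambda-\lambda_0)(\mu-\mu_0)=c$, with $c=(1-Z^2)/R^2\neq0$ and $\lambda_0-\mu_0=2Z/R$. The hyperbola determines $Z^2/(1-Z^2)$. So the two hyperbolas are distinct, and they meet in finitely many points.

For each such point, \eqref{eq:hyperbola} on $P_3$ is a trigonometric polynomial equation in $\theta_j$. We claim that it is not an identity. One of $\xi,\eta$ depends on $\theta_j$, say $\xi$. Choose $\theta_j$ so that $\xi=0$. Then $R=0$, and by~\eqref{eq:R} the equation reads $\cos^2\eta=1$. Since the diagonal forms of $P_3$ are independent, $\eta$ is now a non-constant affine function of the other variables. So the equation fails for almost all of their values, which proves the claim. Hence only finitely many $\theta_j$ modulo $2\pi$ admit a common solution, and Fubini's theorem completes the proof.
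\end{proof}

When $a=b=1$, we have $\alpha'_i\equiv\epsilon_i\alpha_i$ and $\beta'_i\equiv\zeta_i\beta_i\pmod{2\pi}$ for some signs $\epsilon_i,\zeta_i$. By (G) and~\eqref{eq:chord}, the sign $\epsilon_i$ is unique, and so $\epsilon_i=\epsilon_{k-i}$. Likewise $\zeta_i=\zeta_{l-i}$ if $l$ is proper.

\begin{lemma}[signs]\label{lem:signs}
For a.e.\ $x$, these signs have the following properties.
\begin{enumerate}
\item[(a)] If $l$ is proper, then $\epsilon$ is $k$-periodic and $l$-periodic.
\item[(b)] If $l=h$, then $\epsilon$ is $h$-periodic, and $\epsilon_i=\epsilon_{i-k}$ whenever $i$ and $i-k$ lie outside $I=\{i:2i=k+h\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The sides of $Q_i$ carry, in cyclic order, the signs $\epsilon_i,\zeta_{i-k},\epsilon_{i-l},\zeta_i$. The identity $\alpha_i+\beta_{i-k}-\alpha_{i-l}-\beta_i=0$ also holds for the primed angles. By (G), the linear parts of the terms carrying the sign $-1$ therefore sum to zero. Two opposite sides sum to $\pm\gamma_i$. A path of one, two or three sides sums to $e_t-e_{t'}$, where $t,t'$ are its ends. By~\eqref{eq:chord}, we obtain:
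\begin{enumerate}
\item[($*$)] around a non-degenerate square, the sign is constant, or it changes exactly at two vertices, which are $0$ and $h$.
\end{enumerate}
In a degenerate square, $i-l=k-i$, so $\epsilon_i=\epsilon_{i-l}$. Likewise $\zeta_i=\zeta_{i-k}$ there if $l$ is proper.

(a) The squares $\{0,k,k+l,l\}$ and $\{0,k,k-l,-l\}$ are non-degenerate, and one of them, say $P$, avoids $h$. By ($*$), its sign is constant. Since $\epsilon_0=\epsilon_k$ and $\zeta_0=\zeta_l$, all four sides at the vertex $0$ carry the same sign. So no sign changes at $0$, and every non-degenerate square has constant sign.

Thus $\epsilon$ is $l$-periodic, $\zeta$ is $k$-periodic, and $\epsilon_i=\zeta_i$ unless $2i=k+l$. The first two facts show that the alternating sum of $\epsilon-\zeta$ over the vertices of any square is zero. If $2i_0=k+l$, apply this to $P+i_0$, which contains $i_0$ but not $i_0+h$. We get $\epsilon_{i_0}=\zeta_{i_0}$. Hence $\epsilon=\zeta$, which proves (a).

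(b) Now $\{0,h\}$ can only be a side. By ($*$), all sides of a non-degenerate square other than $\{0,h\}$ carry the same sign. Hence $\epsilon$ is $h$-periodic. If $i,i-k\notin I$, then $Q_i$ and $Q_{i-k}$ are non-degenerate and share the side carrying $\zeta_{i-k}$. This gives $\epsilon_i=\epsilon_{i-k}$ unless $i-k\in\{0,h\}$. In that case $i-k=k-i$, and the conclusion holds by symmetry.
\end{proof}

Part (b) leaves the sign on $I$ undetermined. This is the source of the family (E4).

\begin{lemma}\label{lem:flip}
Let $L\geq11$, and let $\rho$ satisfy (E4), except that $\Lambda$ may be finite. Write $A_k(u)=c\,\Re(e^{\iota\phi}u)$ with $c\in\C\setminus\{0\}$. Define $\alpha_i$ by~\eqref{eq:angles}, and let $\alpha$ be its common value, modulo $2\pi$, at the two points of $I$. For a.e.\ $x$, a match of the form
\begin{equation}\label{eq:flip}
v_{k,i}=e^{-\iota\delta}u_{k,i}\quad(i\notin I),\qquad v_{k,i}=e^{-\iota(\delta+2\alpha)}u_{k,i}\quad(i\in I)
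\end{equation}
exists for some $\delta$ if and only if $2\alpha\in-h\Lambda$ modulo $2\pi$. Such a match has $z\notin D_{2L}x$.
\end{lemma}
\begin{proof}
Let $z$ be admissible and satisfy~\eqref{eq:flip}. Since the cosine is even, $A_k(e^{\iota\delta}v_{k,i})=A_k(u_{k,i})$ for all $i$. The indices $i,i-k,\dots,i-(h-1)k$ contain exactly one point of $I$, and $hk=h$ in $\Z_L$. Multiplying~\eqref{eq:flip} over them gives
\[
v_{h,i}=\chi\,u_{h,i},\qquad\chi=e^{-\iota(h\delta+2\alpha)}.
\]
Multiplying over all indices gives $\chi^2=1$.

Suppose $(z,\rho')$ is a match. Replacing $z$ by $rz$ preserves the form~\eqref{eq:flip} and changes the sign of $\chi$, so assume $\chi=1$. For each $l\neq0$, choose $i$ with $i,i-l\notin I$ and $2i\neq k+l$; at most six indices are excluded. By~\eqref{eq:span}, $v_{l,i}/v_{l,i-k}=v_{k,i}/v_{k,i-l}\neq\pm1$. So the $v_{l,i}$ span $\C$, and~\eqref{eq:match} determines $A'_l$. It follows that $A'_k(u)=A_k(e^{\iota\delta}u)$, $A'_h=A_h$, and $A'_l=0$ for $l\notin S\cup\{0\}$. Thus $\delta\in\Lambda$ and $2\alpha\equiv-h\delta$.

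Conversely, let $\delta\in\Lambda$ and $2\alpha\equiv-h\delta$. The numbers~\eqref{eq:flip} have product $1$, so Lemma~\ref{lem:basic}(c) provides an admissible $z$. It has $\chi=1$, and so it forms a match with the distribution in the definition of $\Lambda$.

Finally, the $u_{k,i}$ with $i\notin I$ span $\C$. If $z$ were in the orbit of $x$, the map $O$ of Lemma~\ref{lem:basic}(b) would be multiplication by $e^{-\iota\delta}$. Then $\alpha\in\pi\Z$, contrary to (G).
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:main}}

\paragraph{Non-exceptional distributions.}
Here $d\leq2<L/4$, so some $k\in S$ has $4k\neq0$. If $A_k$ is invertible, Proposition~\ref{prop:invertible} applies. Otherwise $|\p[k]|=|\q[k]|$, and $S\neq\{\pm k\}$ because (E3) fails.

For each $l\in S$, fix a real-linear functional $\Phi_l\colon\C\to\R$ such that $\Phi_lA_l(u)=\Re(e^{\iota\phi_l}u)$ for some $\phi_l$. Given a match, write $\Phi_lA'_l(u)=a_l\Re(e^{\iota\phi'_l}u)$ with $a_l\geq0$. Applying these functionals to~\eqref{eq:match} gives the hypothesis of Lemma~\ref{lem:scales} for each $l\in S\setminus\{\pm k\}$, with $\phi=\phi_k$ and $\psi=\phi_l$. So for a.e.\ $x$, every match has $\alpha'_i\equiv\epsilon_i\alpha_i$, with signs $\epsilon_i$ that do not depend on $l$. Equivalently,
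\[
v_{k,i}u_{k,i}^{-\epsilon_i}=e^{\iota(\epsilon_i\phi_k-\phi'_k)}.
\]
Since (E2) fails, Lemma~\ref{lem:spread} reduces our task to showing that $\epsilon$ is $d$-periodic.

If $S\setminus\{\pm k\}$ contains a proper index, Lemma~\ref{lem:signs} shows that every element of $S$ is a period of $\epsilon$, as required. Otherwise $S=\{\pm k,h\}$, and $\epsilon$ is a function on $\Z_h$. The residue classes modulo $d$ are the cycles of $i\mapsto i-k$ on $\Z_h$. The set $I$ is empty or is one point of $\Z_h$, and removing a point leaves a cycle connected. By Lemma~\ref{lem:signs}(b), $\epsilon$ agrees off $I$ with a $d$-periodic function. Suppose that the two disagree on $I$. Then $I\neq\emptyset$, so $k+h$ is even.

If $d=2$, then $k$ and $h$ are even, and $\sum_i(-1)^i\alpha'_i=0$ by telescoping. By (G), $\sum_i(-1)^i\epsilon_i(e_i-e_{i-k})=0$. This sum also vanishes for every $2$-periodic sign function. The difference of the two sums is $\pm4(e_{i_0}-e_{i_0-k})$ with $i_0\in I$, which is non-zero. This is a contradiction.

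If $d=1$, then $k$ and $h$ are odd and $\gcd(k,L)=1$. Since (E4) fails, $\Lambda$ is finite. After reflecting $z$ if necessary, $\epsilon_i=-1$ exactly on $I$. This is~\eqref{eq:flip} with $\delta=\phi'_k-\phi_k$. By Lemma~\ref{lem:flip}, $\alpha$ lies in a fixed finite set, which happens only for a null set of signals.

\paragraph{Case (E1).}
The construction is essentially that of~\cite{ABLPSS}. Multiply $\x[j]$ by $e^{\iota t}$ if $j\equiv1$, and by $e^{-\iota t}$ if $j\equiv-1\pmod d$. This leaves $u_{k,i}$ unchanged for $k\in S$. So every non-vanishing $x$ has infinitely many matches with $\rho'=\rho$.

\paragraph{Case (E2).}
Put $\z[j]=\x[j]$ for even $j$, and $\z[j]=\omega^{mj}\overline{\x[j]}$ for odd $j$. Every $k\in S$ is even, so $v_{k,i}$ equals $u_{k,i}$ or $\omega^{mk}\overline{u_{k,i}}$. Since $A_k(\omega^{mk}\bar u)=A_k(u)$, the pair $(z,\rho)$ is a match. For a.e.\ $x$, the entry $\z[1]$ shows that $z$ is not a shift of $x$, and $\z[2]$ shows that it is not a shift of $sx$.

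\paragraph{Case (E3).}
We may assume $d\leq2$, so $k$ has order $N=L/d\geq6$. Write $A_k(u)=c\,\Re(e^{\iota\phi}u)$ and define $\alpha_i$ by~\eqref{eq:angles}. Since $Lp[j]=\p[0]+2\Re(\omega^{-jk}\p[k])\geq0$ for all $j$, we have $\p[0]\geq2\cos(\pi/N)|\p[k]|\geq\sqrt3\,|\p[k]|$. The same holds for $q$. Put $a_*=\sqrt3/2$. For any $0<a\leq a_*$ and any $\phi'$, it follows that
\[
A'_k(u)=ac\,\Re(e^{\iota\phi'}u),\qquad A'_l=A_l\quad(l\neq\pm k)
\]
defines a probability distribution.

We will find, for an open set of signals, such an $a$ and real numbers $\alpha'_i=\alpha'_{k-i}$ with
\begin{equation}\label{eq:goal}
a\cos\alpha'_i=\cos\alpha_i\ \text{ for all }i,\qquad\text{and, if $d=2$,}\quad\sum_i(-1)^i\alpha'_i\in2\pi\Z .
\end{equation}
This suffices. Indeed, let $\phi'$ be the mean of $\alpha'_i$ over $i\in k\Z_L$. Applying Lemma~\ref{lem:basic}(c) to $v_i=e^{\iota(\alpha'_i-\phi')}$ gives a match. For generic $x$ it lies outside the orbit: otherwise $A'_kO=A_k$ with $O$ orthogonal, whereas $\|A'_k\|=a\|A_k\|<\|A_k\|$.

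Choose $\alpha^0\in\phi+(2\pi/N)\Z$ within $\pi/6$ of $\pi/2$. By Lemma~\ref{lem:basic}(c), some non-vanishing $x^0$ has $\alpha_i\equiv\alpha^0$ for all $i$, and hence $|\cos\alpha_i|\leq1/2$. If $d=1$, then $a=a_*$ and $\alpha'_i=\arccos(a^{-1}\cos\alpha_i)$ solve~\eqref{eq:goal} for all $x$ near $x^0$.

Let $d=2$. If $\cos\alpha^0=0$, we first modify $x^0$. Each parity class contains two disjoint two-element sets $\{i,k-i\}$. Add $\pi/6$ to $\alpha_i$ on one of them and subtract it on the other, as Lemma~\ref{lem:basic}(c) permits. In either case, $C=\max_i|\cos\alpha_i|$ now lies in $(0,1/2]$ at $x^0$, and it is attained at eight or more indices. Let $\eta_i$ be the sign of $\cos\alpha_i$ at $x^0$, with $\eta_i=1$ where this cosine vanishes. Put
\[
H(a)=\sum_i\eta_i\arccos(a^{-1}\cos\alpha_i).
\]
At $x^0$, every term is non-decreasing on $[C,a_*]$, and eight terms increase by $\arccos(C/a_*)\geq\arccos(1/\sqrt3)>\pi/4$. So $H(a_*)-H(a_1)>2\pi$ for some $a_1\in(C,a_*)$, and this persists for all $x$ near $x^0$. For each such $x$, some $a\in[a_1,a_*]$ has $H(a)\in2\pi\Z$. Then $\alpha'_i=(-1)^i\eta_i\arccos(a^{-1}\cos\alpha_i)$ solves~\eqref{eq:goal}.

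\paragraph{Case (E4).}
The set $\Lambda$ contains an interval, so the condition $2\alpha\in-h\Lambda$ holds on a non-empty open set of signals. By Lemma~\ref{lem:flip}, almost all of them are non-identifiable. A semialgebraic set of positive measure has non-empty interior. This completes the proof of Theorem~\ref{thm:main}.\qed

\subsection{Unique orbit recovery for an arbitrary non-vanishing signal}
We now ask which individual signals are identifiable. Call a signal \emph{symmetric} if it is fixed by some reflection $r^ms$. For a non-vanishing signal this means $e^{2\iota\theta_j}=\omega^{mj}$ for all $j$. Equivalently, $u_{1,i}^2$ does not depend on $i$.

For $t\notin\frac12+\Z$, let $\langle t\rangle\in(-\frac12,\frac12)$ be $t$ minus the nearest integer. We call $x$ a \emph{sawtooth signal} if
\begin{equation}\label{eq:saw}
\x[j]=e^{\iota\tau\langle j\nu\rangle}\,\x^\circ[j]\qquad\text{for all }j,
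\end{equation}
where $x^\circ$ is symmetric, $\tau\in\R$, and $\nu\in(0,1)$ is a fraction whose reduced denominator is an odd divisor of $L$.

\begin{thm}\label{thm:signals}
Let $L\geq3$, let $|\p[k]|\neq|\q[k]|$ for all $k\neq0$, and let $x$ be non-vanishing. If $x$ is not a sawtooth signal, then it is identifiable. If $\rho$ has full support, the converse also holds. In particular, if $L$ is a power of two, then every non-vanishing signal is identifiable.
\end{thm}

\begin{remark}\label{rem:three}
For $L=3$ every signal is a sawtooth signal, so the generic recovery theorem of~\cite{BELS} must exclude this length. Whenever $L$ is not a power of two, all symmetric signals are sawtooth signals. So a non-vanishing Fourier transform does not suffice for identifiability at these lengths, in contrast with the cyclic case.
\end{remark}

\begin{proof}
Let $(z,\rho')$ be a match with $z\notin D_{2L}x$, and put $B_k=A_k^{-1}A'_k$, so that $u_{k,i}=B_kv_{k,i}$. By Lemma~\ref{lem:basic}(b), no orthogonal map sends every $v_{1,i}$ to $u_{1,i}$. Such a map exists if the $v_{1,i}$ lie on one line, and also, by Lemma~\ref{lem:basic}(a), if they occupy three or more lines. So they occupy exactly two lines, and we can write
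\[
v_{1,i}=\eta_ie^{\iota(c'+\tau'w_i)},\qquad u_{1,i}=\eta_ie^{\iota(c+\tau w_i)}.
\]
Here $\eta_i=\pm1$, and $w_i\in\{0,1\}$ is a non-constant sequence with $w_{1-i}=w_i$. Since $B_1$ is not orthogonal, $\cos\tau\neq\cos\tau'$.

For $0<k<L$, let $W_{k,i}=w_i+\dots+w_{i-k+1}$. Taking products of $k$ consecutive terms gives
\[
B_k\big(e^{\iota(kc'+\tau'W_{k,i})}\big)=e^{\iota(kc+\tau W_{k,i})}.
\]
For fixed $k$, the values of $W_{k,i}$ form an interval of integers. If it contained $W-1$, $W$ and $W+1$, then $B_k$ would preserve the relation $e^{\iota\tau'(W+1)}+e^{\iota\tau'(W-1)}=2\cos\tau'\,e^{\iota\tau'W}$, forcing $\cos\tau=\cos\tau'$. So it contains at most two integers. In other words, $w$ is a balanced word in the sense of Morse and Hedlund~\cite{MH}. We derive the part of their structure theory that we need.

Let $\nu\in(0,1)$ be the mean of $w$. Define $f(0)=0$ and $f(i)-f(i-1)=\nu-w_i$. Then $f$ is odd and $L$-periodic, and $f(j)\equiv j\nu\pmod1$. As a function of $i$, the difference $f(i)-f(i-k)=k\nu-W_{k,i}$ has mean zero, and it takes one value or two values at distance $1$. Hence it lies in $(-1,1)$. In particular, $|2f(j)|=|f(j)-f(-j)|<1$. So no multiple of $\nu$ is a half-integer, $\nu$ has odd denominator, and $f(j)=\langle j\nu\rangle$. Multiplying $\x[j]$ by $e^{\iota\tau f(j)}$ turns $u_{1,i}$ into $\eta_ie^{\iota(c+\tau\nu)}$, and so produces a symmetric signal. Thus $x$ is a sawtooth signal.

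Conversely, let $x$ be given by~\eqref{eq:saw} and let $\rho$ have full support. Define $z$ by the same formula, with $\tau$ replaced by a nearby $\tau'\notin\pi\Z$. This gives infinitely many signals, so it suffices to show that each belongs to a match.

If $k\nu\in\Z$, then $v_{k,i}=u_{k,i}$, and we put $A'_k=A_k$. Otherwise $\langle i\nu\rangle-\langle(i-k)\nu\rangle$ takes exactly two values $\xi_k\pm\frac12$. If $r^ms$ fixes $x^\circ$ and $c_k^2=\omega^{mk}$, then
\[
u_{k,i}=\pm c_ke^{\iota\tau\xi_k}\big(\cos\tfrac\tau2\pm\iota\sin\tfrac\tau2\big),
\]
and $v_{k,i}$ is given by the same expression, with the same signs, at $\tau'$. So a unique real-linear map $B_k$ sends every $v_{k,i}$ to $u_{k,i}$. In the frames $c_ke^{\iota\tau'\xi_k}(1,\iota)$ and $c_ke^{\iota\tau\xi_k}(1,\iota)$, its matrix is
\[
\operatorname{diag}\Big(\frac{\cos(\tau/2)}{\cos(\tau'/2)},\ \frac{\sin(\tau/2)}{\sin(\tau'/2)}\Big).
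\]
Put $A'_k=A_kB_k$. Then~\eqref{eq:match} holds. Uniqueness of $B_k$ gives $A'_{-k}(\bar u)=\overline{A'_k(u)}$, so the $A'_k$ come from a real function $\rho'$ of total mass one. It remains to make $\rho'$ positive.

If $\tau\notin\pi\Z$, then $B_k$ tends to the identity as $\tau'\to\tau$, so $\rho'\to\rho>0$. If $\tau\in\pi\Z$, then $u_{1,i}^2$ is constant, so we may take $x^\circ=x$ and $\tau=0$. Now $B_k$ tends to the projection $\Pi_k(u)=(u+\omega^{mk}\bar u)/2$. In this case, first replace $\rho(g)$ by $(\rho(g)+\rho(gr^ms))/2$. This preserves the moments and the full support, and it replaces $A_k$ by $A_k\Pi_k$. Then again $\rho'\to\rho>0$.
\end{proof}

\subsection{Sample complexity}\label{sec:sample}
Let $m(x,\rho)$ be the least $m$ such that every pair $(z,\rho')$ with the same $M^1,\dots,M^m$ has $z\in D_{2L}x$. For $m=m(x,\rho)\geq2$, the condition $n/\sigma^{2m}\to\infty$ is necessary and sufficient in the following standard sense~\cite{ABLPSS,APS,BBKNPW}. We recall the arguments.

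\paragraph{Sufficiency.}
If $n/\sigma^{2m}\to\infty$, a global least-squares fit of $(z,\rho')$ to the first $m$ debiased empirical moments converges in probability to the orbit of $x$. Indeed, these moments have error $O_P(\sigma^m/\sqrt n)$. The identity $\operatorname{tr}M^2=\|z\|^2$ confines the minimizers to a compact set, and every limit point has the correct moments.

\paragraph{Necessity.}
Take a pair $(z,\rho')$ with $z\notin D_{2L}x$ and the same first $m-1$ moments. If $n=O(\sigma^{2m})$, no estimator is consistent at both pairs. To see this, translate the two laws $P,P'$ of $y$ so that a center of $P'$ of weight at least $1/(2L)$ is at the origin. Let $\varphi$ be the density of the noise, and let $T_j$ be the difference of the $j$-th moments of the translated centers. Then
\[
\chi^2(P\|P')\leq2L\int\frac{(P-P')^2}{\varphi}=2L\sum_{j\geq m}\frac{\|T_j\|^2}{j!\,\sigma^{2j}}=O(\sigma^{-2m}).
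\]
So the $\chi^2$ divergence between the laws of the $n$ observations stays bounded.

\begin{proof}[Proof of Corollary~\ref{cor:sample}]
Let $x_0$ be the constant signal with the same mean as $x$. As in the cyclic case, one moment never suffices when $x\neq x_0$: take $z=2x-x_0$, and let $\rho'$ be the average of $\rho$ and the uniform distribution. Then $M^1$ is unchanged and $\|z\|>\|x\|$.

Edidin and Katz proved that if $x\in\R^L$ is generic, then every $z\in\R^L$ with the same first three moments under the uniform distribution lies in $D_{2L}x$~\cite[Proposition~3.1]{EK}. Averaging $M^j$ over the group gives the corresponding uniform moment. Hence $2\leq m(x,\rho)\leq3$ for generic $x$ and every $\rho$. Theorem~\ref{thm:main} now gives $m=2$ for generic $x$ if $\rho$ is not exceptional, and $m=3$ on a non-empty open set if it is.
\end{proof}

\section{Algorithm}
When $A_1$ is invertible, a single off-diagonal of $\hM^2$ carries both the phases and the magnitudes. The input to the algorithm is $\hM^1[0]$ and the $\lceil L/2\rceil+3$ entries
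\begin{equation}\label{eq:input}
\hM^2[j,j]\quad(j=1,2,3),\qquad m_i=\hM^2[i,i-1]\quad(1\leq i\leq\lceil L/2\rceil).
\end{equation}
These give $|\x[0]|,\dots,|\x[3]|$, and they give every $m_i$, because $m_{1-i}=m_i$. We view complex numbers as vectors in $\R^2$ where needed.

\begin{enumerate}
\item For $i=1,2,3$, set $c_i=m_i/(|\x[i]|\,|\x[i-1]|)$. Solve the three linear equations $c_i^TKc_i=1$ for a symmetric $2\times2$ matrix $K$.
\item Set $t_i=K^{1/2}m_i$ for all $i\in\Z_L$.
\item Choose a unit complex number $\lambda$ with $\lambda^L\prod_it_i>0$.
\item Set $\z[0]=\hM^1[0]$ and $\z[i]=\lambda t_i/\overline{\z[i-1]}$ for $i=1,\dots,L-1$. Return the real part of the inverse Fourier transform of $\z$.
\end{enumerate}
The cost is $O(L)$ arithmetic operations and one Fourier transform. Recovering a linear distortion from unit-length constraints, as in Step~1, is a classical device; see for example~\cite{TK}.

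\begin{thm}\label{thm:alg}
Let $L\geq5$ and $|\p[1]|\neq|\q[1]|$. Suppose that $x$ is non-vanishing and that $u_{1,1}^2,u_{1,2}^2,u_{1,3}^2$ are distinct, which by~\eqref{eq:span} holds for generic $x$.
\begin{enumerate}
\item[(a)] The algorithm returns a point of $D_{2L}x$. Moreover, every pair $(z,\rho')$ that gives the same input has $z\in D_{2L}x$.
\item[(b)] If $\sigma\geq1$ and $n/\sigma^4\to\infty$, the output on the debiased empirical moments is within $O_P(\sigma^2/\sqrt n)$ of the orbit.
\item[(c)] For no distribution do $\hM^1[0]$ and fewer than $(L-1)/2$ entries of $\hM^2$ determine a generic orbit.
\end{enumerate}
\end{thm}
\begin{proof}
(a) The vectors $c_i=A_1(u_{1,i})$ lie on three distinct lines, so Step~1 has a unique solution, namely $K=(A_1A_1^T)^{-1}$. Then $K^{1/2}A_1$ is orthogonal. After replacing $x$ by $sx$ if necessary, \eqref{eq:moments} gives $t_i=\mu\,\x[i]\overline{\x[i-1]}$ with $|\mu|=1$. Hence $\prod_it_i=\mu^L\prod_i|\x[i]|^2$, and so $(\lambda\mu)^L=1$. By induction $\z[i]=(\lambda\mu)^i\x[i]$, so the output is a shift of $x$.

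Suppose another pair gives the same input. Its signal is non-vanishing, since every $m_i\neq0$. Since the $c_i=A'_1(v_{1,i})$ lie on distinct lines, $A'_1$ is invertible and $v_{1,1}^2,v_{1,2}^2,v_{1,3}^2$ are distinct. So the second pair also satisfies the hypotheses, and the output lies in both orbits.

(b) Every step is smooth near the exact input once a branch of $\lambda$ is chosen, and changing the branch only shifts the output. The error in the input is $O_P(\sigma^2/\sqrt n)$.

(c) For fixed $\rho$, the mean and $N$ complex entries define a polynomial map $\R^L\to\R^{2N+1}$. If $2N+1<L$, the constant rank theorem shows that the fiber through a generic signal has positive dimension. An orbit is finite, so it cannot contain this fiber.
\end{proof}

\end{document}
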